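\documentclass[onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\EXP}{\mathbb{E}}
\newcommand{\PROB}{\mathbb{P}}
\newcommand{\IND}{\mathbb{I}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Np}{\mathbb{N}_+}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{About the Adaptivity of the Auto-Censuring Code:\\ an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Bontemps, Boucheron and
Gassiat: the auto-censuring (\textsc{ac}) code is adaptive over classes of
memoryless sources whose envelope has finite and non-decreasing hazard rate.
The minimax lower bound is read from the non-negativity of a single relative
entropy. The upper bound comes from regrouping the factors of the coding
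probability and from a union bound. Both bounds hold with an additive error
$O(\log n)$, and they only require a finite hazard rate that stays away from
zero.
\end{abstract}

\section{Introduction}

\subsection{Universal and adaptive coding}

We consider lossless coding of messages $x_{1:n}=(x_1,\dots,x_n)$ over the
alphabet $\Np=\{1,2,\dots\}$. A source $\PROB$ emits symbols $X_1,X_2,\dots$,
and $\PROB^n$ is the law of $X_{1:n}$. We write $\log$ for binary and $\ln$ for
natural logarithms. A coding probability $Q$ on $\Np^n$ has \emph{redundancy}
$D(\PROB^n,Q)=\EXP\log[\PROB^n(X_{1:n})/Q(X_{1:n})]$. Over a class $\Lambda$ of
sources, the \emph{maximal} and \emph{minimax} redundancies are
\[
R^+(Q,\Lambda^n)=\sup_{\PROB\in\Lambda}D(\PROB^n,Q),\qquad
R^+(\Lambda^n)=\inf_{Q}R^+(Q,\Lambda^n).
\]
A sequence $(Q^n)_n$ is \emph{adaptive} over a collection of classes when
$R^+(Q^n,\Lambda^n)\le(1+o_\Lambda(1))R^+(\Lambda^n)$ for every class $\Lambda$
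in the collection.

\subsection{Adaptive coding over envelope classes}

The following classes were introduced by Boucheron, Garivier and Gassiat
\cite{BGG09}.

\begin{dfn}
An \emph{envelope} is a function $f\colon\Np\to[0,1]$ with
$1\le\sum_k f(k)<\infty$. The \emph{envelope class} $\Lambda_f$ consists of the
stationary memoryless sources such that $\PROB^1(k)\le f(k)$ for every $k$.
\end{dfn}

Bontemps \cite{Bon11} designed the \textsc{ac}-code and proved it adaptive over
exponentially decreasing envelopes. Bontemps, Boucheron and Gassiat
\cite{BBG14} extended this to envelopes with finite and non-decreasing hazard
rate. Their lower bound goes through the Hellinger metric entropy of
$\Lambda_f$, a theorem of Haussler and Opper \cite{HO97}, and regular variation
theory. Their upper bound compares the \textsc{ac}-code with the
Krichevsky--Trofimov mixture \cite{KT81} on the final alphabet. The error terms
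are then controlled by R\'enyi's representation of order statistics and by
sub-additivity of entropy.

Poisson sampling later provided another route to minimax bounds. Acharya,
Jafarpour, Orlitsky and Suresh \cite{AJOS14} used it for the worst-case
redundancy of envelope classes. Ben-Hamou, Boucheron and Gassiat
\cite[Section~III]{BHBG16} used it for the expected redundancy, and obtained a
lower bound of the same shape as Proposition~\ref{prop:lower} below. This route
requires a study of Poisson classes and a comparison between random and fixed
message lengths. The adaptive codes analyzed in \cite{BGO15,BHBG16} differ from
the \textsc{ac}-code.

\subsection{Roadmap}

We prove the theorem of \cite{BBG14} without these tools. Apart from calculus,
we use only the non-negativity of relative entropy, Kraft's inequality, and the
codeword lengths of arithmetic and Elias coding \cite{CT91,Eli75}.

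For the lower bound, the symbol probabilities are drawn uniformly under the
envelope and estimated by empirical frequencies. The method is classical. On
finite alphabets, bounding redundancy through the variance of an estimator goes
back to Davisson, McEliece, Pursley and Wallace \cite{DMPW81}; see \cite{TJW18}
for a recent use with Markov chains. We write it in the variational form of
Barber and Agakov \cite{BA03}. It involves only one symbol count at a time, so
the counts need not be made independent.

For the upper bound, we start from Bontemps's observation that ordinary and
censored symbols are priced by the same formula \cite[Section~III]{Bon11}. We
then bound the numerators and the denominators of the \textsc{ac} coding
probability directly, much as one does for a fixed alphabet \cite{KT81}. No
comparison code is needed, and the term $M_n\ln M_n$ of \cite{BBG14}, where
$M_n$ is the largest symbol, never appears. The resulting bound is linear in
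the running maxima, so a union bound is enough to compute its mean.

Section~\ref{sec:code} recalls the code and Section~\ref{sec:hazard} the
assumption on the envelope. The theorem is stated in Section~\ref{sec:main}.
The lower bound is proved in Section~\ref{sec:minimax} and the upper bound in
Section~\ref{sec:redundancy}.

\section{The AC-code}
\label{sec:code}

Given $x_{1:n}$, set $m_0=0$ and $m_i=\max(x_1,\dots,x_i)$, and let $n_i^j$
count the occurrences of $j$ in $x_{1:i}$. Call $x_i$ a \emph{record} if
$x_i>m_{i-1}$. The codeword interleaves two binary strings.

The string $C_E$ describes the records. For each record $x_i$ it contains the
Elias codeword of $m_i-m_{i-1}+1$. It ends with the Elias codeword of $1$.

The string $C_M$ is the arithmetic encoding of the censored message, in which
every record is replaced by $0$ and a final $0$ is appended. After reading
$x_{1:i}$, the coder gives the symbols $j\in\{1,\dots,m_i\}$ and $0$ the
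respective probabilities
\[
\frac{n_i^j+1/2}{i+(m_i+1)/2}\qquad\text{and}\qquad\frac{1/2}{i+(m_i+1)/2}\,.
\]
If $x_{i+1}$ is a record, then $n_i^{x_{i+1}}=0$. Hence the censored message,
final $0$ included, receives probability
\begin{equation}\label{eq:W}
W(x_{1:n})=\frac{1}{2n+m_n+1}\prod_{i=0}^{n-1}
\frac{n_i^{x_{i+1}}+1/2}{i+(m_i+1)/2}\,.
\end{equation}

Let $\ell(x_{1:n})$ be the total length of the codeword. The coding probability
$Q^n$ of the \textsc{ac}-code is $2^{-\ell}$ normalized over $\Np^n$. As the
code is prefix, Kraft's inequality gives $-\log Q^n\le\ell$.

\section{Hazard rate and envelope distribution}
\label{sec:hazard}

The envelope distribution has tail
$\overline F(k)=\min\bigl(1,\sum_{j>k}f(j)\bigr)$ for $k\in\N=\{0,1,\dots\}$.
Let $l_f\ge1$ be the least $k$ with $\overline F(k)<1$. The \emph{hazard
function} $h$ interpolates $-\ln\overline F$ linearly between integers. Its
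slope is the \emph{hazard rate}, and $F_s=1-e^{-h}$ is the \emph{smoothed
envelope distribution}.

The function $h$ vanishes on $[0,l_f-1]$ and has positive slope on
$[l_f-1,l_f]$. A finite and non-decreasing hazard rate therefore implies that
\begin{equation}\tag{H}\label{eq:H}
\text{$h$ is finite, and has slope at least some $b>0$ on $[l_f-1,\infty)$.}
\end{equation}
This is the only property of the hazard rate that we use. With
$\delta=1-e^{-b}$, it gives
\begin{equation}\label{eq:mass}
f(k)=\overline F(k-1)-\overline F(k)\ \ge\ \delta\,\overline F(k-1)>0
\qquad(k>l_f).
\end{equation}

For $t\ge1$, the quantile $U(t)=F_s^{-1}(1-1/t)$ is the solution of
$h(U(t))=\ln t$ in $[l_f-1,\infty)$. By \eqref{eq:H}, $U$ increases to infinity
and $U(n)\le l_f-1+(\ln n)/b=O_f(\ln n)$. Set
\[
I(n)=\int_1^n\frac{U(t)}{2t}\,\dd t .
\]
Since $I(n)\ge U(\sqrt n)(\ln n)/4$, we have
\begin{equation}\label{eq:negligible}
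\ln n=o_f(I(n)).
\end{equation}

\section{Main result}
\label{sec:main}

\begin{thm}\label{thm:main}
Let $f$ be an envelope with finite and non-decreasing hazard rate or, more
generally, an envelope satisfying \eqref{eq:H}. As $n\to\infty$, the
\textsc{ac}-code satisfies
\begin{equation}\label{eq:upper}
R^+(Q^n,\Lambda_f^n)\le(\log e)\,I(n)+O_f(\log n).
\end{equation}
If $\sum_kf(k)>1$, then
\begin{equation}\label{eq:lower}
R^+(\Lambda_f^n)\ge(\log e)\,I(n)-O_f(\log n).
\end{equation}
Both redundancies are then equal to $(1+o_f(1))(\log e)I(n)$, so the
\textsc{ac}-code is adaptive over these classes.
\end{thm}

The last sentence is the main theorem of \cite{BBG14}. It follows from
\eqref{eq:negligible}, \eqref{eq:upper}, \eqref{eq:lower} and
$R^+(\Lambda_f^n)\le R^+(Q^n,\Lambda_f^n)$.

\begin{rem}
The definition of an envelope in \cite{BBG14} formally allows $\sum_kf(k)=1$,
but this case has to be excluded from the lower bound there as well. Indeed
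$\Lambda_f$ then contains a single source and $R^+(\Lambda_f^n)=0$; an example
is $f(k)=2^{-k}$. The later papers \cite{BGO15,BHBG16} require $\sum_kf(k)>1$.
\end{rem}

\section{Minimax redundancies}
\label{sec:minimax}

In this section $\sum_kf(k)>1$, so we may fix an integer $L\ge l_f$ with
$s=\sum_{k\le L}f(k)\ge1$. The first $L$ symbols can absorb whatever mass the
others leave unused.

\subsection{A lower bound from empirical frequencies}

\begin{prop}\label{prop:lower}
For all integers $n\ge1$ and $K>L$,
\[
R^+(\Lambda_f^n)\ge\frac12\sum_{k=L+1}^K\log\frac{nf(k)}{2\pi e}\,.
\]
\end{prop}

\begin{proof}
Sums and products are over $L<k\le K$. Draw $\theta=(\theta_k)$ from the
uniform density $w$ on the box $\prod_k[0,f(k)]$. Then
$\sum_k\theta_k\le\overline F(L)<1$. Let $P_\theta$ give mass $\theta_k$ to each
$k\in(L,K]$, and mass $(1-\sum_k\theta_k)f(j)/s$ to each $j\le L$. This is a
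probability dominated by $f$. Given $\theta$, draw $X=X_{1:n}$ from
$P_\theta^n$, and let $\hat\theta_k(X)$ be the frequency of $k$ in $X$. By the
binomial variance formula,
\begin{equation}\label{eq:variance}
\EXP\bigl(\theta_k-\hat\theta_k(X)\bigr)^2
=\EXP\,\frac{\theta_k(1-\theta_k)}{n}\le\frac{f(k)}{n}\,.
\end{equation}

Let $g_x$ be the joint density of independent Gaussian variables with means
$\hat\theta_k(x)$ and variances $f(k)/n$. Let $Q$ be any coding probability
with $R^+(Q,\Lambda_f^n)<\infty$. Both $w(\theta)P_\theta^n(x)$ and
$Q(x)g_x(\theta)$ are probability densities for the pair $(\theta,x)$. Their
relative entropy is non-negative, which is the second inequality in
\begin{align*}
R^+(Q,\Lambda_f^n)\ \ge\ \EXP\log\frac{P_\theta^n(X)}{Q(X)}
\ &\ge\ \EXP\log\frac{g_X(\theta)}{w(\theta)}\\
&=\frac12\sum_k\left[\log\frac{nf(k)}{2\pi}
-(\log e)\frac{n\,\EXP\bigl(\theta_k-\hat\theta_k(X)\bigr)^2}{f(k)}\right].
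\end{align*}
Now apply \eqref{eq:variance}.
\end{proof}

\subsection{Minimax rate}

\begin{proof}[Proof of \eqref{eq:lower}]
Take $K=\lceil U(n)\rceil$, which exceeds $L$ for large $n$. For $t>1$ and
$k\in\N$, we have $t\overline F(k)>1$ if and only if $k<U(t)$. Hence
\[
\sum_{k=0}^{K-1}\ln\bigl(n\overline F(k)\bigr)
=\sum_{k=0}^{K-1}\int_1^n\IND_{\{t\overline F(k)>1\}}\frac{\dd t}{t}
=\int_1^n\frac{\lceil U(t)\rceil}{t}\,\dd t\ \ge\ 2I(n).
\]
Each of the first $L$ terms on the left is at most $\ln n$. By \eqref{eq:mass},
\[
\sum_{k=L+1}^{K}\ln\frac{nf(k)}{2\pi e}
\ \ge\ \sum_{k=L}^{K-1}\ln\frac{\delta n\overline F(k)}{2\pi e}
\ \ge\ 2I(n)-L\ln n-K\ln\frac{2\pi e}{\delta}\,.
\]
As $K=O_f(\ln n)$, Proposition~\ref{prop:lower} yields \eqref{eq:lower}.
\end{proof}

\section{Redundancy of the AC-code}
\label{sec:redundancy}

\subsection{A maximal inequality}

Let $M_i=\max(X_1,\dots,X_i)$ and $C=1+1/\delta$.

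\begin{prop}\label{prop:max}
For every source in $\Lambda_f$ and every $i\ge1$, we have
$\EXP M_i\le U(i)+C$.
\end{prop}

\begin{proof}
Let $K=\lceil U(i)\rceil$. For $j\in\N$, \eqref{eq:H} gives
$h(K+j)\ge\ln i+bj$. By the union bound,
\[
\EXP M_i=\sum_{k\ge0}\PROB\{M_i>k\}\le K+\sum_{j\ge0}i\,\overline F(K+j)
\le K+\sum_{j\ge0}e^{-bj}=K+\frac1\delta\,.\qedhere
\]
\end{proof}

\subsection{Elias encoding}

A message has $r\le m_n$ records, and the integers encoded in $C_E$ add up to
$m_n+r+1\le3m_n$. The Elias codeword of $j$ has length $O(1+\log j)$, hence at
most $\rho j$ for an absolute constant $\rho$. So $C_E$ has at most $3\rho m_n$
bits. Arithmetic coding exceeds $-\log W$ by at most two bits each time the
coder is terminated. Even if this is done after every $0$, the excess is at
most $2(r+1)\le4m_n$. Therefore
\begin{equation}\label{eq:length}
-\log Q^n(x_{1:n})\le\ell(x_{1:n})\le-\log W(x_{1:n})+(3\rho+4)\,m_n .
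\end{equation}

\subsection{Adaptive mixture coding}

\begin{prop}[\textsc{pointwise bound}]\label{prop:pointwise}
For every stationary memoryless source $\PROB$ and every message $x_{1:n}$,
\[
\ln\frac{\PROB^n(x_{1:n})}{W(x_{1:n})}
\le\sum_{i=1}^{n-1}\frac{m_i}{2(i+1)}+3m_n+2\ln n .
\]
\end{prop}

\begin{proof}
Group the numerators in \eqref{eq:W} by symbol. A symbol that occurs $N\ge1$
times contributes
\[
\prod_{a=0}^{N-1}\Bigl(a+\frac12\Bigr)
\ \ge\ \exp\int_0^N\ln t\,\dd t=\Bigl(\frac Ne\Bigr)^N,
\]
because $\ln(a+\frac12)\ge\int_a^{a+1}\ln t\,\dd t$ by concavity. Write
$N_j=n_n^j$ and let $j$ run over the symbols that occur. The empirical
distribution maximizes the likelihood, so the product of the numerators is at
least
\[
\prod_j\Bigl(\frac{N_j}{e}\Bigr)^{N_j}
=\Bigl(\frac ne\Bigr)^n\prod_j\Bigl(\frac{N_j}{n}\Bigr)^{N_j}
\ \ge\ \Bigl(\frac ne\Bigr)^n\,\PROB^n(x_{1:n}).
\]
For the denominators, $\ln n!\le\ln n+\int_1^n\ln t\,\dd t$ and $m_0=0$ give
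\[
\prod_{i=0}^{n-1}\Bigl(i+\frac{m_i+1}{2}\Bigr)
\le n!\prod_{i=0}^{n-1}\Bigl(1+\frac{m_i}{2(i+1)}\Bigr)
\le en\Bigl(\frac ne\Bigr)^n\exp\sum_{i=1}^{n-1}\frac{m_i}{2(i+1)}\,.
\]
The factors $(n/e)^n$ cancel in \eqref{eq:W}. It remains to note that
$en(2n+m_n+1)\le4e\,m_nn^2\le e^{3m_n}n^2$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:upper}]
Let $\PROB\in\Lambda_f$. Combine \eqref{eq:length} with
Proposition~\ref{prop:pointwise}, take expectations, and apply
Proposition~\ref{prop:max}:
\[
(\ln2)\,D(\PROB^n,Q^n)\le\sum_{i=1}^{n-1}\frac{U(i)+C}{2(i+1)}
+(3\rho+7)\bigl(U(n)+C\bigr)+2\ln n .
\]
Since $U$ is increasing, the $i$th term of the sum is at most
$\int_i^{i+1}\frac{U(t)+C}{2t}\,\dd t$. The sum is thus at most
$I(n)+\frac C2\ln n$. The other terms are $O_f(\ln n)$, and none of these
bounds depends on $\PROB$. This proves \eqref{eq:upper} and completes the proof
of Theorem~\ref{thm:main}.
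\end{proof}

\end{document}
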